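\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\title{Equivariant degenerations of spherical modules:\\ a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wm}{\mathcal S}
\newcommand{\ms}{\mathrm M_{\wm}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\inn}{\subseteq}
\newcommand{\pair}[2]{\langle #1^{\vee},#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
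\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Papadakis and Van Steirteghem proved that the Alexeev--Brion moduli scheme $\ms$ is an affine space when $\wm$ is the weight monoid of a spherical module. We give a short proof of their theorem. It uses no classification of spherical modules, spherical roots or spherical varieties. The tools are highest weight theory, Richardson's dense orbit theorem and the local structure theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a complex connected reductive group, with Borel subgroup $B=TU$. An affine $G$-variety $X$ is \textbf{spherical} if it is normal and $\C[X]$ is a sum of pairwise non-isomorphic simple modules $\C[X]_{(\lambda)}\simeq V(\lambda)$. The highest weights $\lambda$ that occur form the \textbf{weight monoid} of $X$. The \textbf{root monoid} $\Sigma_X$ is generated by the weights $\lambda+\mu-\nu$ for which $\C[X]_{(\nu)}$ lies in the span of $\C[X]_{(\lambda)}\C[X]_{(\mu)}$. A \textbf{spherical module} is a finite-dimensional $G$-module that is spherical as a variety.

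The varieties with a given weight monoid $\wm$ are governed by a scheme $\ms$ due to Alexeev and Brion. We recall its description from \cite[Theorem 2.7, Propositions 2.10 and 2.11]{AB} and \cite[\S4.3]{Bri13}. Put $V(\wm)=\bigoplus_{\lambda\in\wm}V(\lambda)$ and fix highest weight vectors $v_\lambda\in V(\lambda)$. Then $\ms$ is the affine scheme of commutative, associative, $G$-equivariant multiplications $m$ on $V(\wm)$ with $m(v_\lambda,v_\mu)=v_{\lambda+\mu}$. Its coordinate ring is generated by the matrix coefficients of the components
\[m_{\lambda,\mu}^{\nu}\colon V(\lambda)\otimes V(\mu)\to V(\nu).\]
The torus $\Tad=T/Z(G)$ acts on $\ms$, and these coefficients have weight $\lambda+\mu-\nu$, a sum of simple roots. The components with $\nu=\lambda+\mu$ are constant on $\ms$. On their own they form a multiplication $m_0$, which is a $\Tad$-fixed point $X_0$ of $\ms$.

\subsection{Main results}
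Our purpose is to reprove the following theorem of Papadakis and Van Steirteghem \cite[Theorem 1.1]{PVS16}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group and $W$ a spherical $G$-module with weight monoid $\wm$. Let $d_W$ be the rank of $\Z\Sigma_W$. Then
\begin{enumerate}[(a)]
\item the monoid $\Sigma_W$ is free;
\item as a $\Tad$-scheme, $\ms$ is isomorphic to the $\Tad$-module with weight monoid $\Sigma_W$. In particular, $\ms\simeq\mathbb A^{d_W}$.
\end{enumerate}
\end{theorem}

Write $\cT_\beta$ for the weight space of weight $-\beta$ in the tangent space $T_{X_0}\ms$, and call $\beta$ a \textbf{tangent weight} if $\cT_\beta\neq0$. Fix a Weyl group invariant inner product on the real span of the weight lattice. We will not compute the tangent weights, because the following three properties suffice.

\begin{theorem}\label{thm:tangent}
Let $W$ and $\wm$ be as in Theorem~\ref{thm:main}, and let $\beta$ be a tangent weight. Then
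\begin{enumerate}[(a)]
\item $\dim\cT_\beta=1$;
\item $(\beta,\beta')\le0$ for every tangent weight $\beta'\neq\beta$;
\item $(\beta,\tau)>0$ for some $\tau\in\Sigma_W$.
\end{enumerate}
\end{theorem}

Part (a) holds for every free monoid $\wm$ and is proved in Section~\ref{sec:dich}. In Section~\ref{sec:proof} we deduce (b) from unique factorization in $\C[W]$, and (c) from the smoothness of $W$.

Two proofs of Theorem~\ref{thm:main} are known to us. The original one \cite{PVS12,PVS16} reduces to the $24$ families of saturated indecomposable spherical modules listed in \cite{Kno98} and computes $T_{X_0}\ms$ for each. Avdeev and Cupit-Foutou \cite{ACFa} later showed, more generally, that $\ms$ is an affine space for the weight monoid of any factorial affine spherical variety. Their argument combines the classification of spherical varieties (Luna's conjecture) with their explicit determination of $T_{X_0}\ms$ in \cite{ACFb}. For free monoids, that tangent space was also determined by Bravi and Van Steirteghem \cite{BVS}, so part (a) is contained in \cite{BVS,ACFb}. We use none of these results.

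Several ideas below have earlier sources. Representing tangent vectors by weight vectors in $\bigoplus V(\lambda)$ and applying simple root operators to them is the method of \cite{AB,Jan,BCF} and of the papers just cited. Representatives lying in a single summand, as in Proposition~\ref{prop:rep}, appear in the extension criterion \cite[Theorem 2.8]{PVS16}; compare also \cite[\S3]{ACFb}. For monoids with one generator, Theorem~\ref{thm:dich} gives Jansou's bound $\dim T_{X_0}\ms\le1$ \cite{Jan}. Lemma~\ref{lem:ufd} is an elementary instance of Luna's description of the colors moved by a simple root \cite{Lun}. Part (b) is modelled on Brion's theorem that the spherical roots of a variety make non-acute angles \cite{Bri90}. Slicing a spherical module by the local structure theorem is the technique of \cite{Kno98}. What replaces the computations here is the dichotomy of Theorem~\ref{thm:dich}, its proof by Richardson's theorem, and the filtration in Lemma~\ref{lem:slice}.

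\subsection{Formal proof of Theorem~\ref{thm:main}}
Let $\Psi$ be the set of tangent weights. The ring $\C[\ms]$ is graded by sums of simple roots, its part of degree $0$ is $\C$, and the remaining parts make up the ideal of $X_0$. By Theorem~\ref{thm:tangent}(a) and the graded Nakayama lemma, it is generated by elements $y_\beta$ of weight $\beta$, one for each $\beta\in\Psi$. The set $\Psi$ lies in an open half-space, so it is linearly independent by (b).

The multiplication of $\C[W]$ defines a closed point $[W]$ of $\ms$. Consider the monoid of weights of those homogeneous functions that do not vanish at $[W]$. Computed with the matrix coefficients as generators, it is $\Sigma_W$. Computed with the $y_\beta$, it is $\NN\Psi'$, where $\Psi'=\{\beta\in\Psi\colon y_\beta([W])\neq0\}$. Hence $\Sigma_W=\NN\Psi'$ is free.

By (b), an element $\beta$ of $\Psi\setminus\Psi'$ would satisfy $(\beta,\tau)\le0$ for all $\tau\in\Sigma_W$, contrary to (c). So $\Psi'=\Psi$, and no monomial in the $y_\beta$ vanishes at $[W]$. As distinct monomials have distinct weights, $\C[\ms]$ is the polynomial ring in the $y_\beta$. \qed

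\subsection{Notations and quoted results}
We write $\Pi$ for the set of simple roots, $\gamma^\vee$ for the coroot of a root $\gamma$, and $X_\gamma$ for a root operator. Lie algebras are denoted by gothic letters, and $\kappa$ is the Killing form of $\fg$. Apart from textbook material, we need two classical theorems.

\begin{theorem}[Richardson \cite{Ric}]\label{thm:rich}
A parabolic subgroup of a connected reductive group has a dense orbit in the Lie algebra of its unipotent radical.
\end{theorem}

\begin{theorem}[Local structure theorem, \cite{BLV}, {\cite[\S2]{Kno94}}]\label{thm:lst}
Let $X$ be an affine $G$-variety, $f\in\C[X]$ a highest weight vector, and $N$ the unipotent radical of the stabilizer of the line $\C f$. Then $X_f=\{f\ne0\}$ has a closed subvariety $Y$ such that the action map $N\times Y\to X_f$ is an isomorphism.
\end{theorem}

\section{A dichotomy for tangent weights}\label{sec:dich}

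Throughout this section, $\wm$ is any monoid generated by linearly independent dominant weights $\lambda_1,\dots,\lambda_r$. We put $v_i=v_{\lambda_i}$, and write $\beta=\sum a_i(\beta)\lambda_i$ for $\beta\in\Z\wm$. A tangent weight $\beta$ is a nonzero element of $\NN\Pi\cap\Z\wm$. Since $0<(\beta,\beta)=\sum a_i(\beta)(\lambda_i,\beta)$, \emph{at least one $a_i(\beta)$ is positive}.

For $\gamma\in\NN\Pi$ put
\[I(\gamma)=\{i\colon(\lambda_i,\gamma)>0\},\qquad\text{so that}\qquad I(\gamma+\gamma')=I(\gamma)\cup I(\gamma').\]
For $I\inn\{1,\dots,r\}$, let $L_I\supseteq T$ be the Levi subgroup with simple roots
\[\Pi_I=\{\alpha\in\Pi\colon I(\alpha)\inn I\}.\]
The parabolic subgroup $L_IU$ is the common stabilizer of the lines $\C v_j$ with $j\notin I$. When $I=\{i\}$ we write $L_i$ and $\Pi_i$. Let $V_i\inn V(\lambda_i)$ be the simple $L_i$-module generated by $v_i$. It is the sum of the weight spaces of $V(\lambda_i)$ with weights in $\lambda_i-\NN\Pi_i$, and it contains $\fl_iv_i=\{Yv_i\colon Y\in\fl_i\}$.

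\begin{defn}
The index $i$ is \textbf{transitive} if $\fl_iv_i=V_i$. In that case we write $\lambda_i-\delta_i$ for the lowest weight of $V_i$. Thus $\delta_i$ is either $0$ or a positive root of $L_i$ with $I(\delta_i)=\{i\}$.
\end{defn}

If $i$ is transitive, the closed $L_i$-orbit in $\mathbb P(V_i)$ is also open, hence is all of $\mathbb P(V_i)$. The weights of $V_i$ then form a single orbit of the Weyl group of $L_i$.

\begin{theorem}\label{thm:dich}
Let $\beta$ be a tangent weight and let $a_i(\beta)>0$. Then $\dim\cT_\beta=1$ and $i\in I(\beta)$. Moreover:
\begin{enumerate}[(A)]
\item If $i$ is not transitive, then $I(\beta)=\{i\}$, and no other tangent weight $\beta'$ has $a_i(\beta')>0$.
\item If $i$ is transitive, then $\beta$ is a root and $\beta=\alpha+\delta_i$ with $\alpha\in\Pi\setminus\Pi_i$. In particular $|I(\beta)|\ge2$. All roots in $\alpha+\NN\Pi_i$ have the same length.
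\end{enumerate}
\end{theorem}

\begin{example}
For $G=\mathrm{Spin}(9)\times\C^\times$ and $W=\C^{16}$, the generators are $\lambda_1=\omega_4+\varepsilon$, $\lambda_2=\omega_1+2\varepsilon$ and $\lambda_3=2\varepsilon$. There are two tangent weights \cite[case (K12)]{PVS16}. The weight $2\lambda_1-\lambda_2$ falls under (A), with $V_1$ the spin module of $\mathrm{Spin}(7)$. The weight $\lambda_2-\lambda_3=\alpha_4+(\alpha_1+\alpha_2+\alpha_3)$ falls under (B), with $V_2$ the standard module of $\mathrm{SL}(4)$.
\end{example}

\subsection{Representing tangent vectors}

\begin{prop}\label{prop:rep}
Let $\beta$ be a tangent weight and let $a_i(\beta)>0$. There is a linear map $m'\mapsto v$ from $\cT_\beta$ to the weight space of weight $\lambda_i-\beta$ in $V(\lambda_i)$ such that
\begin{equation}\label{eq:rep}
\fu v\inn\fl_iv_i,\qquad\text{and}\qquad v\notin\fl_iv_i\ \text{ if }m'\neq0.
\end{equation}
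\end{prop}

\begin{proof}
Let $R_0$ be the algebra $(V(\wm),m_0)$, and write $ab$ for $m_0(a,b)$. An element of $\cT_\beta$ is a multiplication $m_0+\epsilon m'$ over $\C[\epsilon]/(\epsilon^2)$, where $m'$ is $G$-equivariant and maps $V(\lambda)\otimes V(\mu)$ to $V(\lambda+\mu-\beta)$. The target is read as $0$ when $\lambda+\mu-\beta\notin\wm$.

Let $e$ be the linear form on $R_0$ that is $1$ on each $v_\lambda$ and vanishes on the other weight spaces of $V(\lambda)$. It is an algebra homomorphism, that is, a point of $\Spec R_0$. The ideal of its $G$-orbit is $G$-stable and contains no $V(\lambda)$, so it is zero. Hence $\Spec R_0$ is a variety in which the orbit of $e$ is open.

Let $Y\mapsto Y^t$ be an anti-automorphism of $\fg$ that fixes $\ft$ pointwise and exchanges opposite root spaces. Let $\fg$ act on linear forms by $(Y\xi)(a)=\xi(Y^ta)$. For this action the dual of $V(\lambda)$ is isomorphic to $V(\lambda)$, with $e|_{V(\lambda)}$ corresponding to $v_\lambda$. We may thus view a linear form $\xi$ on $R_0$ as a family of vectors $\xi_\lambda\in V(\lambda)$. Because the orbit of $e$ is open, the point derivations of $R_0$ at $e$ are exactly the forms $Ye=(Yv_\lambda)_\lambda$ with $Y\in\fg$.

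The deformation defined by $m'$ is flat and its special fibre is smooth at $e$. So $e$ lifts to an algebra homomorphism $e+\epsilon\xi$, which means that
\begin{equation}\label{eq:lift}
\xi(ab)+e(m'(a,b))=e(a)\xi(b)+\xi(a)e(b)\qquad\text{for all }a,b\in R_0.
\end{equation}
We normalize $\xi$ in two steps. Since $a_i(\beta)>0$, the map $m'$ vanishes on pairs from the subalgebra $R_1=\bigoplus_{a_i(\lambda)=0}V(\lambda)$. So $\xi|_{R_1}$ is a point derivation. By the previous paragraph, applied to $R_1$, it is the restriction of some $Ye$. Subtracting $Ye$ from $\xi$, we may assume that $\xi|_{R_1}=0$.

Next, replace each $\xi_\lambda$ by its component of weight $\lambda-\beta$. This preserves \eqref{eq:lift}. Indeed, for weight vectors $a\in V(\lambda)$ and $b\in V(\mu)$, no term changes if their weights add up to $\lambda+\mu-\beta$, and all terms become zero otherwise.

Choose such a $\xi$ for each element of a basis of $\cT_\beta$, extend linearly, and put $v=\xi_{\lambda_i}$. Let $X\in\fu$, so that $Xe=0$. Adding the equations \eqref{eq:lift} for $(X^ta,b)$ and $(a,X^tb)$ shows that $X\xi$ is a point derivation, say $X\xi=Ye$. It vanishes on $R_1$, so $Yv_j=0$ for all $j\neq i$. Hence $Y\in\fl_i+\fu$ and $Xv=Yv_i\in\fl_iv_i$.

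Finally, suppose $v\in\fl_iv_i$. Then $v=Yv_i$ with $Y\in\fl_i$ of weight $-\beta$, and $Yv_j=0$ for $j\neq i$. The form $\eta=\xi-Ye$ satisfies \eqref{eq:lift} and vanishes on $V(0),V(\lambda_1),\dots,V(\lambda_r)$. Whenever $\eta$ vanishes on $V(\lambda)$ and $V(\mu)$, we get
\[\eta(ab)=-e(m'(a,b))\qquad\text{on }V(\lambda)\otimes V(\mu).\]
The left side factors through the isotypic component of type $\lambda+\mu$, and the right side through that of type $\lambda+\mu-\beta$. So both are zero. Thus $\eta$ vanishes on $V(\lambda+\mu)$. Also $m'$ vanishes on $V(\lambda)\otimes V(\mu)$, since its image is a $G$-submodule killed by $e$. By induction, $m'=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}
Let $v$ represent a nonzero element of $\cT_\beta$ as in Proposition~\ref{prop:rep}. Since $\lambda_i-\beta$ is a weight of $V(\lambda_i)$ other than $\lambda_i$, we have $i\in I(\beta)$. We distinguish two cases, which will turn out to be (B) and (A).

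\medskip\noindent\emph{Case 1: $\beta\notin\NN\Pi_i$.}
As $v$ is not a highest weight vector, $X_\alpha v\neq0$ for some $\alpha\in\Pi$. By \eqref{eq:rep} this forces $\beta-\alpha\in\NN\Pi_i$. So $\alpha$ is the only simple root outside $\Pi_i$ that occurs in $\beta$, and all other simple root operators kill $v$. In particular, $v$ is a highest weight vector for $L_i$. But for $\alpha'\in\Pi_i$ we have
\[\langle\alpha'^{\vee},\lambda_i-\beta\rangle=(1-a_i(\beta))\langle\alpha'^{\vee},\lambda_i\rangle\le0.\]
Hence these numbers vanish, and $v$ is killed by $[\fl_i,\fl_i]$.

Let $\fu_\alpha\inn\fu$ be the sum of the root spaces for the roots in $\alpha+\NN\Pi_i$. It is a simple $\fl_i$-module with lowest weight vector $X_\alpha$. The map
\[\fu_\alpha\to\fl_iv_i\inn V_i,\qquad X\mapsto Xv,\]
is nonzero and $[\fl_i,\fl_i]$-equivariant, so it is an isomorphism onto $V_i$. Therefore $i$ is transitive. Comparing lowest weights gives $\beta=\alpha+\delta_i$, and comparing highest weights shows that $\beta$ is a root. Like the weights of $V_i$, the roots in $\fu_\alpha$ are conjugate under the Weyl group of $L_i$, so they have the same length. Lastly, $v$ is determined by $X_\alpha v$, which lies on the lowest weight line of $V_i$. So $\dim\cT_\beta=1$.

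\medskip\noindent\emph{Case 2: $\beta\in\NN\Pi_i$.}
Now $I(\beta)=\{i\}$ and $v\in V_i\setminus\fl_iv_i$, so $i$ is not transitive. If $\beta$ is a root, we subtract a multiple of $X_{-\beta}v_i$ from $v$ to arrange that $X_\beta v=0$. This operation is linear in $v$ and preserves \eqref{eq:rep}.

Let $Q\inn L_i$ be the parabolic subgroup stabilizing $\C v_i$, and let $\fn$ be the Lie algebra of its unipotent radical. By \eqref{eq:rep} there is a unique linear map $\varphi\colon\fu\cap\fl_i\to\fl_i/\fq$ with $Xv\equiv\varphi(X)v_i$ modulo $\C v_i$. Expanding $[Z,X]v$ gives
\[\varphi([Z,X])=[Z,\varphi(X)]-[X,\varphi(Z)].\]
As $\kappa(\fq,\fn)=0$, we can define a quadratic form on $\fn$, depending linearly on $v$, by
\[q_v(X)=\kappa(\varphi(X),X).\]

\emph{The form $q_v$ is a $Q$-eigenvector of weight $-\beta$.} It has $T$-weight $-\beta$, and its derivative along $Z\in\fu\cap\fl_i$ is
\[\kappa([Z,\varphi(X)],X)-\kappa([X,\varphi(Z)],X)+\kappa(\varphi(X),[Z,X])=0\]
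by the invariance of $\kappa$. So $q_v$ is fixed by $U\cap L_i$. The roots of the Levi subgroup of $Q$ are orthogonal to all $\lambda_j$, hence to $\beta$. Therefore this Levi subgroup also stabilizes $\C q_v$.

\emph{The form $q_v$ is nonzero.} The only vectors of $V_i$ killed by $\fn$ are the multiples of $v_i$, so $X_\gamma v\ne0$ for some root $\gamma$ of $\fn$. By \eqref{eq:rep} and our normalization, $\delta=\beta-\gamma$ is a root of $\fn$ too. Write $X_\gamma v=Y_\gamma v_i$ and $X_\delta v=Y_\delta v_i$, where $Y_\gamma,Y_\delta\in\fl_i$ have weights $-\delta$ and $-\gamma$. Put $c_\gamma=\kappa(Y_\gamma,X_\delta)\neq0$ and $c_\delta=\kappa(Y_\delta,X_\gamma)$. The bracket $[X_\delta,Y_\gamma]$ is $c_\gamma$ times a positive multiple of $\delta^\vee$, and likewise with $\gamma$ and $\delta$ exchanged. Hence
\[X_\delta X_\gamma v=p\,c_\gamma v_i\quad\text{and}\quad X_\gamma X_\delta v=p'c_\delta v_i\qquad\text{with }p,p'>0.\]
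Our normalization gives $[X_\gamma,X_\delta]v=0$, so $c_\delta$ is a positive multiple of $c_\gamma$. Thus $c_\gamma+c_\delta\neq0$, and this number is $q_v(X_\gamma+X_\delta)-q_v(X_\gamma)-q_v(X_\delta)$.

Now let $\beta'$ be any tangent weight with $a_i(\beta')>0$, possibly $\beta$ itself. As $i$ is not transitive, $\beta'$ also falls under Case 2. Let $v'$ be the normalized representative of a nonzero element of $\cT_{\beta'}$. Both $\beta$ and $\beta'$ lie in $\Z\wm$ and are orthogonal to all $\lambda_j$ with $j\neq i$. So $k\beta=k'\beta'$ for some positive integers $k,k'$. The rational function $q_v^k/q_{v'}^{k'}$ on $\fn$ is $Q$-invariant, hence constant by Theorem~\ref{thm:rich}. Comparing degrees gives $k=k'$. So $\beta'=\beta$, and $q_{v'}$ is proportional to $q_v$. Since the linear map $m'\mapsto q_v$ is injective, $\dim\cT_\beta=1$. \qed

\section{Proof of Theorem~\ref{thm:tangent}}\label{sec:proof}

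From now on $\wm$ is the weight monoid of a spherical module $W$, and $R=\C[W]$. We first recall why $\wm$ is free \cite[Theorem 3.2]{Kno98}. As $B$ is connected, the irreducible factors of a highest weight vector in $R$ are highest weight vectors. Distinct monomials in pairwise non-proportional irreducible ones have distinct weights, because $R$ is multiplicity-free. Hence $R^U=\C[f_1,\dots,f_r]$, where the $f_i$ are irreducible polynomials with linearly independent weights $\lambda_i$. So Section~\ref{sec:dich} applies, and Theorem~\ref{thm:dich} gives part (a).

\subsection{Unique factorization and part (b)}

\begin{lemma}\label{lem:ufd}
Let $\alpha\in\Pi$ and $j\in I(\alpha)$, and suppose that $I(\alpha)\neq\{j\}$. Then $\alpha\in\Sigma_W$, and no positive root $\delta$ has $I(\delta)=\{j\}$.
\end{lemma}

\begin{proof}
Choose $i\in I(\alpha)\setminus\{j\}$. The polynomial
\[g=\pair{\alpha}{\lambda_j}\,f_j\,(X_{-\alpha}f_i)-\pair{\alpha}{\lambda_i}\,f_i\,(X_{-\alpha}f_j)\]
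has weight $\lambda_i+\lambda_j-\alpha$ and is killed by all simple root operators. The prime $f_j$ does not divide $f_i$. Nor does it divide $X_{-\alpha}f_j$, which is nonzero, has degree at most $\deg f_j$, and has a different weight. So $f_j$ does not divide $g$. In particular $g\neq0$, whence $\alpha\in\Sigma_W$.

Moreover, $g$ is a scalar multiple of a monomial in the $f_k$ with $k\neq j$, so $a_j(\alpha)=1$. If some positive root $\delta$ had $I(\delta)=\{j\}$, then so would some simple root $\alpha'$. We would get $\alpha'\neq\alpha$ and $(\alpha,\alpha')=(\lambda_j,\alpha')>0$, which is impossible.
\end{proof}

We now prove (b). Suppose that $\beta\neq\beta'$ are tangent weights with $(\beta,\beta')>0$. We claim that
\begin{equation}\label{eq:nocommon}
\text{no index $i$ has both $a_i(\beta)>0$ and $a_i(\beta')>0$.}
\end{equation}
Indeed, by Theorem~\ref{thm:dich} such an $i$ would be transitive, $\beta$ and $\beta'$ would be roots, and $\beta-\beta'$ would be a difference of two simple roots. But distinct roots with positive inner product differ by a root.

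Since $(\beta,\beta')=\sum a_i(\beta)(\lambda_i,\beta')$, there is $i\in I(\beta')$ with $a_i(\beta)>0$. Likewise there is $j\in I(\beta)$ with $a_j(\beta')>0$. By \eqref{eq:nocommon}, $i\neq j$. So $I(\beta)\neq\{i\}$ and $I(\beta')\neq\{j\}$, and Theorem~\ref{thm:dich} shows that $i$ and $j$ are transitive and that
\[\beta=\alpha+\delta_i\qquad\text{and}\qquad\beta'=\alpha'+\delta_j\]
are roots, with $\alpha,\alpha'\in\Pi$. Then $\beta-\beta'$ is a root, and by symmetry we may assume that it is positive.

It follows that $\beta$ is not simple, so $\delta_i$ is a root with $I(\delta_i)=\{i\}$. As $i\in I(\beta')$ and $I(\delta_j)\inn\{j\}$, we have $i\in I(\alpha')$. Lemma~\ref{lem:ufd} now gives $I(\alpha')=\{i\}$. Since $j\in I(\beta')$, we deduce that $\delta_j$ is a root with $I(\delta_j)=\{j\}$.

Thus neither $\delta_j$ nor $\beta'$ lies in $\NN\Pi_i$. Both are obtained from $\beta\in\alpha+\NN\Pi_i$ by subtracting simple roots, so both lie in $\alpha+\NN\Pi_i$. By Theorem~\ref{thm:dich}(B), the roots $\beta'$ and $\delta_j=\beta'-\alpha'$ have the same length. Hence
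\[0<(\beta',\alpha')=a_i(\beta')(\lambda_i,\alpha'),\]
which contradicts \eqref{eq:nocommon}. \qed

\subsection{Smoothness and part (c)}
Suppose that (c) fails for a tangent weight $\beta$, that is,
\begin{equation}\label{eq:obtuse}
(\beta,\tau)\le0\qquad\text{for all }\tau\in\Sigma_W.
\end{equation}
Put $I=I(\beta)$ and $L=L_I$, and let $L'$ be the derived group of $L$. Note that $\beta\in\NN\Pi_I$. Let $\wm_I$ be the monoid generated by the $\lambda_i$ with $i\in I$. Every nonzero $\lambda\in\wm_I$ has $(\lambda,\beta)>0$. Write $A_\lambda$ for the simple $L$-module of highest weight $\lambda$, and put
\[A=\bigoplus_{\lambda\in\wm_I}A_\lambda,\qquad|\lambda|=\sum_i a_i(\lambda).\]

\begin{lemma}\label{lem:slice}
Assume \eqref{eq:obtuse}. Then $A\simeq\Sym F$ as $L'$-modules, for some finite-dimensional $L'$-module $F$. If $(\lambda_i,\beta)$ is the same for all $i\in I$, then for every $n$ there is an isomorphism of $L'$-modules
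\begin{equation}\label{eq:sym}
\Sym^n\Bigl(\bigoplus_{i\in I}A_{\lambda_i}\Bigr)\simeq\bigoplus_{\lambda\in\wm_I,\ |\lambda|=n}A_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lst} to $f=\prod_{j\notin I}f_j$, so that $N$ is the unipotent radical of $LU$. Since $W_f\simeq N\times Y$ is smooth, so is $Y\simeq\Spec(R^N)_f$. The functions $f_j$ with $j\notin I$ define a $T$-equivariant morphism from $\Spec(R^N)_f$ to $(\C^\times)^{r-|I|}$. As $T$ acts transitively on the target, this morphism is smooth. Its fibre over $(1,\dots,1)$ shows that the ring
\[R^N/(f_j-1\colon j\notin I)\]
is regular.

We have $R^N=\bigoplus_{\lambda\in\wm}R_{(\lambda)}^N$ with $R_{(\lambda)}^N\simeq A_\lambda$. For $j\notin I$, multiplication by the $L'$-invariant $f_j$ maps $R_{(\lambda)}^N$ isomorphically onto $R_{(\lambda+\lambda_j)}^N$. So we may identify the regular ring above with $A$. Since $(\lambda_j,\beta)=0$ for $j\notin I$, assumption \eqref{eq:obtuse} gives
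\begin{equation}\label{eq:filt}
A_\lambda A_\mu\inn\bigoplus_{(\nu,\beta)\ge(\lambda+\mu,\beta)}A_\nu.
\end{equation}
Hence $J=\bigoplus_{\lambda\neq0}A_\lambda$ is an $L'$-stable maximal ideal. Put $F=J/J^2$. By regularity, $J^n/J^{n+1}\simeq\Sym^nF$.

The number $(\lambda,\beta)$ depends only on the $L'$-module $A_\lambda$. So by \eqref{eq:filt}, each $L'$-isotypic component of $A$ meets $J^n$ trivially for large $n$. Complete reducibility gives $A\simeq\bigoplus_n J^n/J^{n+1}\simeq\Sym F$.

If the numbers $(\lambda_i,\beta)$ with $i\in I$ are equal, then \eqref{eq:filt} gives $J^n\inn\bigoplus_{|\lambda|\ge n}A_\lambda$. Equality holds, because $J^n$ is $L'$-stable and contains the monomials of degree at least $n$ in the $f_i$, $i\in I$. This proves \eqref{eq:sym}.
\end{proof}

Choose $i$ with $a_i(\beta)>0$. When $i$ is transitive, $\beta=\alpha+\delta_i$ is a root of $L$, and we let $K$ be the simple factor of $L'$ to which it belongs. We reach a contradiction in each of three cases.

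\medskip\noindent\emph{Case 1: $i$ is not transitive.}
Here $I=\{i\}$ and $A_{\lambda_i}=V_i$. By \eqref{eq:sym}, every $\Sym^nV_i$ is simple, and so is its dual. Therefore no nonzero homogeneous polynomial vanishes on the cone $L_iv_i\inn V_i$. This orbit is then dense, so $\fl_iv_i=V_i$, a contradiction.

\medskip\noindent\emph{Case 2: $i$ is transitive and $K$ is simply laced.}
As $\beta-\alpha$ is zero or a root, $(\beta,\alpha)>0$. So $\alpha\notin\Sigma_W$ by \eqref{eq:obtuse}. Since $\alpha\notin\Pi_i$, Lemma~\ref{lem:ufd} gives $I(\alpha)=\{j\}$ with $j\neq i$. Because $i\in I$, it follows that $\delta_i\neq0$ and $I=\{i,j\}$. The equations
\[1=\pair{\alpha}{\beta}=a_j(\beta)\pair{\alpha}{\lambda_j}\qquad\text{and}\qquad1=\pair{\delta_i}{\beta}=a_i(\beta)\pair{\delta_i}{\lambda_i}\]
show that $\beta^\vee=\alpha^\vee+\delta_i^\vee$ takes the value $1$ on both $\lambda_i$ and $\lambda_j$. So \eqref{eq:sym} applies. For $n=2$ it says that
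\[\Sym^2A_{\lambda_i}\oplus(A_{\lambda_i}\otimes A_{\lambda_j})\oplus\Sym^2A_{\lambda_j}\]
has only three simple summands, whence $A_{\lambda_i}\otimes A_{\lambda_j}=A_{\lambda_i+\lambda_j}$. But the root $\beta$ of $L$ is orthogonal to neither $\lambda_i$ nor $\lambda_j$, so Weyl's dimension formula gives $\dim A_{\lambda_i+\lambda_j}<\dim A_{\lambda_i}\cdot\dim A_{\lambda_j}$.

\medskip\noindent\emph{Case 3: $i$ is transitive and $K$ is not simply laced.}
The group $K$ acts nontrivially on $A_\lambda$ for every nonzero $\lambda\in\wm_I$. So $F\neq0$, and the only $K$-invariants in $\Sym F\simeq A$ are the constants. We recall why this forces $K$ to be of type $\mathsf C_n$ and $F$ to be its standard module.

All $K$-modules are self-dual, since $-1$ lies in the Weyl group. As $\Sym^2F$ has no invariants, the simple $K$-summands of $F$ are symplectic and pairwise non-isomorphic. Let $(F_1,\Omega)$ be one of them, with highest weight $\mu$. Define the moment map $\Phi\colon F_1\to\mathfrak k^*$ by $\Phi(x)(Z)=\Omega(Zx,x)$, and let $x$ be the sum of a highest and a lowest weight vector. If $2\mu$ is not a root, then $\Phi(x)$ vanishes on all root spaces and is a nonzero multiple of $\mu$ on the Cartan subalgebra. Composing $\Phi$ with the quadratic form on $\mathfrak k^*$ dual to the Killing form then gives a nonzero invariant of degree $4$, which is excluded. So $2\mu$ is a root. The only roots divisible by $2$ in the weight lattice are the long roots in type $\mathsf C_n$, including $\mathsf B_2=\mathsf C_2$. Thus $\mu=\omega_1$ and $F=\C^{2n}$.

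Consequently $A\simeq\bigoplus_{k\ge0}\Sym^k\C^{2n}$ is a multiplicity-free $K$-module with highest weights $k\omega_1$. By Theorem~\ref{thm:dich}(B) there is $j\in I\setminus\{i\}$. The weights $\lambda_i$ and $\lambda_j$ restrict to $K$ as $b\omega_1$ and $c\omega_1$ with $b,c>0$. Then $f_i^c$ and $f_j^b$ are linearly independent highest weight vectors in $A$ with the same weight for $K$, a contradiction.

This proves (c), and with it Theorems~\ref{thm:tangent} and~\ref{thm:main}. \qed

\end{document}
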